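\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Optimal detection of L\'evy flights in strong noise: application to area-preserving chaotic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A method is given for finding straight segments (L\'evy flights) in a diffusive trajectory recorded with strong noise, and its optimality is proved. Let $N$ be the length of the record, $\sigma$ the noise level, $\tau^2$ the variance gained per step by the diffusive motion, and $\lambda=\sigma/\tau$. The detection boundary for a flight of duration $L$ and excess velocity $w$ is
\[
\frac{L}{4\lambda}+\frac{w^2}{2\tau^2}\bigl(L-\lambda+\lambda e^{-L/\lambda}\bigr)=\log\frac N\lambda .
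\]
We also find the optimal probability of detection across this boundary. The method takes $O(N)$ operations, measures the duration and slope of the flights, and remains valid when the signal to noise ratio tends to $-\infty$~dB. It is applied to transport by area-preserving Anosov maps. For any positive molecular diffusivity, no test does asymptotically better on these systems, even if it knows the dynamics, $L$ and $w$.
\end{abstract}

\section{Introduction}

A particle carried by a chaotic flow may interrupt its erratic motion with episodes of nearly constant velocity. These flights govern anomalous transport, so one wants to locate them in measured trajectories. Briolle, Leoncini and Ricaud~\cite{BLR} proposed to turn the trajectory into the instantaneous frequency of an oscillating signal, and to look for peaks of its fractional Fourier transform. On a test signal they extracted the two main flights down to a signal to noise ratio of 17~dB. Their study is numerical. It leaves open how short a flight can be detected at a given noise level, and by which method.

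We answer both questions for diffusive motion observed in strong noise. The method below raises no false alarm, with probability tending to one. It detects a flight with a probability given by an explicit formula, and this probability cannot be improved. The formula depends on the dynamics only through its mean velocity and diffusion constant. In particular, flights longer than about $4(\sigma/\tau)\log(N\tau/\sigma)$ are found whatever their velocity, and the constant $4$ is the best possible.

The method uses two features of a flight. It displaces the particle, and it removes the roughness of the path. We measure them by two statistics which are exactly independent for a Brownian signal, and which together carry all the useful information.

Several works since~\cite{BLR} treat related problems. Briane, Kervrann and Vimond~\cite{BKV} use sliding windows to detect switches between modes of diffusion. Do, Do and McKinley~\cite{DDM} prove consistency for piecewise linear trajectories, with no diffusive part. Jumps of a noisy random walk are estimated in~\cite{RRRF}, changes of its diffusivity are tested in~\cite{BM}, and shifts of the mean of dependent data are localized in linear time in~\cite{BKM}. Sharp boundaries are known for a shift of the mean in white noise~\cite{ADH,CW}, and correlated patches in white noise are studied in~\cite{ABLV}. To our knowledge, neither the boundary nor the optimal power was known for flights, even in Brownian motion. We borrow from this literature the scan over a grid of intervals and the truncated second moment argument~\cite{IS}. The time scale $\sigma/\tau$ and the use of local trigonometric coefficients come from volatility estimation~\cite{GJ,Re}.

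Section~\ref{sec:method} describes the method and establishes its performance (Theorem~\ref{th:up}). Section~\ref{sec:chaos} applies it to chaotic transport and proves its optimality (Theorem~\ref{th:low}).

\section{Signal model and detection method}\label{sec:method}

We observe $y_t=s_t+\sigma\xi_t$ for $t=1,\dots,N$. The $\xi_t$ are independent and identically distributed, with mean $0$, variance $1$ and finite moments of all orders. For a fixed small $\delta>0$ we assume
\begin{equation}\label{range}
N^{\delta}\le\sigma\le N^{1-\delta}.
\end{equation}
The trajectory $s$ has two kinds of parts:
\begin{itemize}
\item diffusive parts, where $s_t-s_{t-1}=x_t$, and $x$ is a stationary sequence of mean $m$, independent of $\xi$;
\item flights $(t_0,t_0+L]$, where $s_t=s_{t_0}+(m+w)(t-t_0)+e_t$, and the fluctuations $e_t$ are arbitrary subject to $|e_t|\le\sigma^{1/2-\delta}$.
\end{itemize}
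The number of flights and their parameters $t_0,L,w$ are deterministic and unknown, and may depend on $N$. The only assumption on $x$ is the following.

\medskip\noindent
{\bf (A)} There are $\tau>0$ and $0<\gamma<1/2$ such that, for each $n$, $x$ can be coupled with a standard Brownian motion $W$ so that, for every $q$,
\[
\PP\Bigl(\max_{t\le n}\Bigl|\sum_{r\le t}(x_r-m)-\tau W_t\Bigr|>n^{1/2-\gamma}\Bigr)\le C_qn^{-q}.
\]

\noindent
Lemma~\ref{lem:A} verifies (A) for chaotic maps and for independent increments, hence also for $\xi$. We take $m,\tau,\sigma$ as known until section~\ref{sec:noise}. Put
\[
\lambda=\sigma/\tau,\qquad h=\log(N/\lambda),\qquad \ell=L/\lambda,\qquad \omega=w\sqrt\lambda/\tau .
\]
By~\eqref{range}, $h$ is of order $\log N$. The letters $c,C$ denote positive constants depending only on $\delta$ and on the laws of $x$ and $\xi$. The performance will be expressed through
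\[
V(\ell)=\ell-1+e^{-\ell},\qquad U(\ell)=\tfrac34-\bigl(1+\tfrac\ell2\bigr)e^{-\ell}+\tfrac14e^{-2\ell},
\]
\begin{equation}\label{Pi}
D=\frac\ell4+\frac{\omega^2V(\ell)}2,\qquad \Delta^2=\frac\ell8+\omega^2U(\ell),\qquad \Pi=\Phi\Bigl(\frac{D-h}{\Delta}\Bigr),
\end{equation}
where $\Phi$ is the standard normal distribution function. The boundary in the abstract is $D=h$.

One has $0<U\le V$, $V\asymp\ell^2/(1+\ell)$ and $U\asymp\ell^2/(1+\ell)^2$. Treating separately $\ell\ge\sqrt h$ and $\ell<\sqrt h$ gives
\begin{equation}\label{Delta}
\Delta^2\le2D,\qquad\text{and}\qquad \Delta^2\ge c\sqrt h\quad\text{if }D\ge h/2 .
\end{equation}
In particular, for fixed $\varepsilon>0$, $\Pi\to1$ if $D\ge(1+\varepsilon)h$ and $\Pi\to0$ if $D\le(1-\varepsilon)h$.

\subsection{First step: reduction to a Brownian signal in white noise}

Cut the record into blocks whose length is the power of two in $(\sqrt\lambda/2,\sqrt\lambda]$. Let $\bar y$ be the step function equal on each block to the mean of $y_t-mt$, and set
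\[
Y_N(t)=\frac1{\sigma\sqrt\lambda}\int_0^{\lambda t}\bar y(r)\,dr .
\]
From now on intervals are measured in the time unit $\lambda$, unless we count samples.

We compare $Y_N$ with a \emph{reference model} on the real line,
\[
dY=X\,dt+dB,\qquad dX=\omega\,dt\ \text{ on the flight }I_*,\qquad dX=dW\ \text{ elsewhere},
\]
where $W$ and $B$ are independent Brownian motions. When there is no flight, $I_*=\emptyset$ and $\omega=0$. Write $\|f\|^2=\int(f^2+f'^2)$. For $f$ decaying exponentially, the variable
\[
Z(f)=-\int f'\,dY=\int f\,dX-\int f'\,dB
\]
is Gaussian, with
\begin{equation}\label{Z}
\E Z(f)=\omega\int_{I_*}f,\qquad \operatorname{Var}Z(f)=\|f\|^2-\int_{I_*}f^2 .
\end{equation}

\begin{lemma}\label{lem:red}
Let $J$ be an interval of length at most $25h$ that meets at most one flight. There is a coupling such that, outside an event of probability $O(N^{-3})$, the difference $Y_N-Y$ is within
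\begin{equation}\label{err}
N^{-c}\bigl(1+|\omega|\min(\ell,1)\bigr)
\end{equation}
of an affine function, uniformly on $J$.
\end{lemma}

\begin{proof}
Apply (A) to $x$ and to $\xi$ over $n=\lceil26\lambda h\rceil$ samples, with $q$ large. The position at the start of $J$ contributes only an affine function. After rescaling, the errors on $s$ and on the summed noise, including $e_t$, are $O(n^{1/2-\gamma}\lambda^{-1/2}+\sigma^{-\delta})$. Integration over $J$ costs a factor $O(h)$.

Replacing sums by integrals and averaging over blocks move time by at most $\lambda^{-1/2}$. By the Brownian modulus of continuity, this changes the random terms by $O(h\lambda^{-1/4}\log N)$. It changes the term due to the monotone ramp of the flight by $O(\lambda^{-1/2}|\omega|\min(\ell,25h))$. Since $\lambda\ge cN^\delta$, the bound follows.
\end{proof}

Suppose that $\psi$ is supported in $J$, has zero integral, and has total variation bounded by a power of $h$. Integration by parts shows that $\int\psi\,dY_N$ and $\int\psi\,dY$ also differ by at most~\eqref{err}, with a smaller $c$. All our statistics are built from such integrals.

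\subsection{Second step: displacement and roughness of an interval}

Let $b$ be the power of two in $(\lambda h^{-4}/2,\lambda h^{-4}]$, and call \emph{grid} the multiples of $b$ samples. The \emph{window} of an interval $I=[a,a+|I|]$ is $I$ enlarged by $2h$ on each side. A \emph{candidate} is an interval of positive length at most $21h$, with endpoints on the grid, whose window lies in the record. There are $O(h^9e^h)$ candidates.

\paragraph{Displacement.}
Let $k(t)=\frac12e^{-|t|}$ and let $k_h$ be its restriction to $|t|\le h$. Define
\[
G_I=\frac1{\sqrt{V(|I|)}}\int\bigl[k_h(t-a-|I|)-k_h(t-a)\bigr]\,dY_N(t).
\]
This is the normalized increment over $I$ of an exponentially smoothed trajectory.

The function $k$ is the reproducing kernel of the norm $\|\cdot\|$. Hence $g_I=k*\mathbf 1_I$ satisfies $\langle g_I,f\rangle=\int_If$. On $I$ it equals $1-\frac12e^{-(t-a)}-\frac12e^{-(a+|I|-t)}$, which gives
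\begin{equation}\label{VU}
\|g_I\|^2=\int_Ig_I=V(|I|),\qquad \|g_I\|^2-\int_Ig_I^2=U(|I|).
\end{equation}
The reference value of $G_I$ is $Z(g_I)/\|g_I\|$. Indeed, truncating $k$ adds only a Gaussian error carrying the factor $e^{-h}\le CN^{-\delta}$, which is absorbed in~\eqref{err}.

\paragraph{Roughness.}
Let $\nu_1<\nu_2<\cdots$ be the positive solutions of $\sin(\nu/2)=0$ together with those of $\tan(\nu/2)=\nu/2$. They satisfy $j\pi<\nu_j\le(j+1)\pi$. On $[-\frac12,\frac12]$ take the function $\cos\nu_jt$ in the first case and $\sin\nu_jt$ in the second. Transport it affinely to $I$ and normalize it in $L^2(I)$ to obtain $\varphi_j$. This is the Karhunen--Lo\`eve basis of detrended Brownian motion~\cite{ALL}.

The properties we need are easily checked. The primitive $u_j$ of $\varphi_j$ that vanishes at $a$ also vanishes at the other end of $I$. It has zero integral, and $-u_j''=(\nu_j/|I|)^2u_j+\text{const}$ on $I$. Integrating by parts shows that the $\varphi_j$ are orthonormal, that the $u_j$ are orthogonal in $L^2(I)$, and that $\int u_j^2=|I|^2/\nu_j^2$.

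Subtract from the block means in $I$ their least squares line, and compute $c_j=\int_I\varphi_j\,dY_N$ from the residuals. Define
\[
\Psi_I=-\frac12\sum_{j\le h^2}\bigl[\log(1-\mu_j)+\mu_jc_j^2\bigr],\qquad \mu_j=\frac{|I|^2}{|I|^2+\nu_j^2}.
\]
The $\varphi_j$ are orthogonal to lines, so the reference value of $c_j$ is $-Z(u_j)$. If $I$ lies inside a flight, the residuals do not depend on $w$ and Lemma~\ref{lem:red} can be used with $\omega=0$. Thus, if $I$ avoids the flights or lies inside one, $\Psi_I$ is within $o(1)$ of its reference value, outside an event of probability $O(N^{-3})$.

Formula~\eqref{Z} gives three facts in the reference model.
\begin{itemize}
\item Inside a flight, the $c_j$ are independent standard normal variables.
\item Without a flight, they are independent and centered, with variances $1/(1-\mu_j)$. So $\Psi_I$ is the log-likelihood ratio between these two laws.
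\item Without a flight, $G_I$ is standard normal and independent of the $c_j$, because $\langle g_I,u_j\rangle=\int_Iu_j=0$.
\end{itemize}
The next lemma serves both for the method and for its optimality.

\begin{lemma}\label{lem:sum}
(a) Let $0<l\le21h$ and $\mu_j=l^2/(l^2+\nu_j^2)$, with any $\nu_j\in[j\pi,(j+1)\pi]$. For $j$ ranging over $1\le j\le h^2$, or over all $j\ge1$,
\begin{gather*}
-\frac12\sum\bigl[\log(1-\mu_j)+\mu_j\bigr]=\frac l4+O(\log h),\qquad \frac12\sum\mu_j^2=\frac l8+O(1),\\
\prod(1-\mu_j)^{1/4}(1-\mu_j/2)^{-1/2}\le Ce^{-l/10}.
\end{gather*}
(b) Let $\chi_j$ be independent standard normal variables, let $0\le\mu_j\le1$, and let
\begin{equation}\label{R}
R=\sum_j\bigl[\alpha_j\chi_j-\tfrac12\mu_j(\chi_j^2-1)\bigr].
\end{equation}
Then $\operatorname{Var}R=\sum(\alpha_j^2+\mu_j^2/2)$. If this variance tends to infinity, $R/\sqrt{\operatorname{Var}R}$ tends in law to a standard normal variable.
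\end{lemma}

\begin{proof}
(a) Take minus the logarithm of the product. In each of the three sums, the term is a decreasing function of $x=\nu_j/l$. It is $O(x^{-4})$ at infinity. At $0$ it grows at most logarithmically, and in the second sum it is bounded. So each sum equals $l/\pi$ times the integral over $(0,\infty)$, with error $O(\log(2+l))$, or $O(1)$ for the second. The terms $j>h^2$ contribute $O(l^4h^{-6})=o(1)$. Using $\int_0^\infty\log(1+p^2/x^2)\,dx=\pi p$, the integrals are $\pi/4$, $\pi/8$ and $\pi(\sqrt2-1)/4>\pi/10$.

(b) The logarithm of the characteristic function of the $j$th term is
\[
-\frac12\log(1+it\mu_j)+\frac{it\mu_j}2-\frac{t^2\alpha_j^2}{2(1+it\mu_j)}=-\frac{t^2}2\Bigl(\alpha_j^2+\frac{\mu_j^2}2\Bigr)\bigl(1+O(t)\bigr),
\]
uniformly in $j$. Sum over $j$ with $t$ of order $(\operatorname{Var}R)^{-1/2}$.
\end{proof}

The product in (a) equals $\E e^{-\Psi_I/2}$ inside a flight and $\E e^{\Psi_I/2}$ without one. Markov's inequality therefore gives, in the reference model,
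\begin{equation}\label{tails}
\PP_{\rm flight}(\Psi_I\le t)\le Ce^{t/2-|I|/10},\qquad \PP_{\rm no\ flight}(\Psi_I\ge-t)\le Ce^{t/2-|I|/10}.
\end{equation}

\subsection{Third step: detection and measurement of the flights}

A candidate $I$ is an \emph{alarm} if
\begin{equation}\label{alarm}
Q_I=\tfrac12G_I^2+\max(\Psi_I,0)\ \ge\ h+10\log h .
\end{equation}
A flight is \emph{detected} if it meets the window of an alarm.

To measure the flights, enlarge each alarm by $24h$ on both sides and form the connected components of the union. Partition the record into \emph{tiles}, grid intervals whose common length is the largest possible not exceeding $20\log h$. In each component, the estimated flight runs from the first to the last tile with $\Psi>0$. Its velocity is the least squares slope of $y$ strictly between these two tiles.

Call a flight \emph{isolated} if it is at distance at least $h^2$ from the other flights and from the ends of the record.

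\begin{theorem}\label{th:up}
Assume \eqref{range} and (A). The method takes $O(N)$ operations. As $N\to\infty$, uniformly over all arrangements of flights:
\begin{enumerate}
\item[(i)] With probability $1-o(1)$, the window of every alarm meets a flight.
\item[(ii)] Any given isolated flight is detected with probability at least $\Pi-o(1)$.
\item[(iii)] If moreover $\ell\ge100\log h$, then on the event of detection, up to probability $o(1)$, both endpoints are estimated within $20\lambda\log h$ samples. The error on the velocity is then $O_P(\sigma L^{-3/2}+\sigma^{1/2-\delta}/L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The block means and the final slopes cost $O(N)$. Each candidate or tile costs $\sqrt\lambda\,h^{O(1)}$, and there are $(N/\lambda)h^{O(1)}$ of them, which adds $o(N)$.

(i) In the reference model without a flight, $G_I$ is independent of $\Psi_I$ and $\E e^{\Psi_I}=1$. Hence, for $t\ge1$,
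\[
\PP(Q_I\ge t)\le2\,\PP(G_I^2\ge2t)+\E\bigl[e^{G_I^2/2-t};\,G_I^2<2t\bigr]\le C\sqrt t\,e^{-t}.
\]
If the window of $I$ meets no flight, the true and reference scores differ by $o(1)$ outside an event of probability $O(N^{-3})$. Take $t=h+10\log h-1$ and sum over the $O(h^9e^h)$ candidates. The total is $O(h^{-1/2})$.

(ii) By~\eqref{tails}, a candidate of length at least $20h$ contained in a flight fails to be an alarm with probability $O(h^5e^{-3h/2})$. A union bound shows that, with probability $1-o(1)$, all such candidates are alarms. This settles the case $\ell\ge21h$.

Let now $\ell<21h$. If $\ell\ge1$, let $I$ be the largest grid interval inside the flight $I_*$. Otherwise let $I$ be the smallest grid interval containing $I_*$. Corresponding endpoints differ by at most $h^{-4}$.

The function $g_I/|I|$ is the average of the translates $k(\cdot-t)$ over $t\in I$, and
\[
\|k(\cdot-t)-k(\cdot-t')\|^2=1-e^{-|t-t'|}.
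\]
Matching $I$ with $I_*$ affinely gives $\|g_I/|I|-g_{I_*}/\ell\|\le h^{-2}$. Since $\|g_{I_*}/\ell\|\ge ch^{-1/2}$, the unit vectors along $g_I$ and $g_{I_*}$ differ by $O(h^{-3/2})$. Write $V=V(\ell)$ and $U=U(\ell)$. By~\eqref{Z}, \eqref{err} and~\eqref{VU},
\[
G_I=\omega\sqrt V+\zeta+O_P\bigl(h^{-3/2}(1+|\omega|\sqrt V)\bigr),
\]
where $\zeta=Z(g_{I_*})/\sqrt V-\omega\sqrt V$ is centered normal with variance $U/V$.

If $\ell\ge1$, Lemma~\ref{lem:sum}(a) gives
\[
\Psi_I=\frac\ell4-\frac12\sum\mu_j(\chi_j^2-1)+O_P(\log h),
\]
where the $\chi_j$ are the reference values of the $c_j$. If $\ell<1$, we use only $\max(\Psi_I,0)\ge0$ and put $\mu_j=0$; this changes $D$ and $\Delta^2$ by $O(1)$. Expand $\omega\sqrt V\zeta$ on the $\chi_j$ and one further independent variable $\chi_0$, for which $\mu_0=0$. In both cases we obtain
\[
Q_I\ge D+R-O_P\bigl(\log h+Dh^{-3/2}\bigr),
\]
with $R$ of the form~\eqref{R} and $\operatorname{Var}R=\Delta^2+O(1)$.

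To prove uniformity it suffices to consider sequences of flights that stay in one of three ranges. If $D\le h/2$, then $\Pi\to0$ and there is nothing to prove. If $D\ge2h$, then $R=O_P(\sqrt D)$ and $I$ is an alarm with probability $1-o(1)$. In between, \eqref{Delta} gives $\Delta\ge ch^{1/4}\gg\log h$, and Lemma~\ref{lem:sum}(b) shows that $I$ is an alarm with probability at least $\Pi-o(1)$.

(iii) We work on the event in (i) and on the event at the start of the proof of (ii). If $\ell<21h$, any enlarged alarm that detects the flight covers it. If $\ell\ge21h$, the enlarged alarms coming from inside the flight cover it. By (i) and isolation, the component containing the flight extends only $O(h)$ beyond it.

By~\eqref{tails}, a tile outside the flights has $\Psi>0$ with probability $O(h^{-2})$, and a tile inside a flight has $\Psi\le0$ with probability $O(h^{-2})$. So, with probability $1-O(1/h)$, the $O(h)$ neighboring outside tiles are all rejected, while the first and last inside tiles are accepted. Each endpoint is then correct to within one tile.

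The slope is fitted on one of at most four deterministic intervals inside the flight, each of at least $L/5$ samples. On each of them, the noise contributes a centered error of variance $O(\sigma^2/L^3)$, and the $e_t$ contribute $O(\sigma^{1/2-\delta}/L)$.
\end{proof}

\subsection{Robustness to noise}\label{sec:noise}

For a walk without drift, the signal to noise ratio used in~\cite{BLR} is
\[
10\log_{10}\frac{\sum s_t^2}{\sum(\sigma\xi_t)^2}=10\log_{10}\frac{\tau^2N}{\sigma^2}+O_P(1).
\]
A fixed number of decibels thus means $\sigma\asymp\sqrt N$. At any such level, Theorem~\ref{th:up} detects isolated flights of $C\sqrt N\log N$ samples. If $\sigma=N^p$ with $1/2<p<1$, the ratio tends to $-\infty$ and flights of $CN^p\log N$ samples are still detected.

The fractional Fourier statistic behaves differently. It projects $S_t=\exp(i\beta\sum_{r\le t}y_r)$ on chirps $\psi_t$ of modulus one, with $\beta=1$ in~\cite{BLR}. By Parseval's identity, the projections at a given chirp rate have root mean square $\sqrt N$. For Gaussian noise independent of $s$, one has $|\E S_t\overline{S_{t'}}|\le e^{-\beta^2\sigma^2|t-t'|/2}$. The samples of a flight therefore satisfy
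\[
\E\Bigl|\sum_{t_0<t\le t_0+L}\psi_tS_t\Bigr|^2\le L\coth(\beta^2\sigma^2/4).
\]
If $\beta\sigma$ is bounded below, their contribution to any given projection is only $O(\sqrt{L/N})$ times the general level. This is the case for $\beta=1$. It is also the case at a fixed signal to noise ratio if $s$ is rescaled to fill the frequency band, so that $\beta\asymp N^{-1/2}$.

Finally, the parameters may be estimated. Suppose that, with probability tending to one,
\begin{equation}\label{plug}
|\hat\tau/\tau-1|+|\hat\sigma/\sigma-1|+\sqrt\lambda\,|\hat m-m|\le N^{-c}.
\end{equation}
The kernels then change by a negative power of $N$ in total variation, and the statistics change by an amount of the form~\eqref{err}. Each integer parameter of the method takes at most two values. The two possible grids are nested, so the finer one can be used in (i) and the coarser one in (ii). The proof is otherwise unchanged.

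A flight-free stretch of $n=N^{1-\delta/4}$ samples gives~\eqref{plug}. Decrease $\gamma$ so that $\gamma\le\delta/4$, and average $y$ over blocks of $n'=n^{1-\gamma}$ samples. By (A), up to errors $O_P(N^{-c}\sqrt{n'})$, the successive differences of these averages form a one-dependent Gaussian sequence of mean $mn'$ and variance $2\tau^2n'/3$. Their empirical mean and variance give $\hat m$ and $\hat\tau$. Half the mean square of $y_t-y_{t-1}$ gives $\hat\sigma^2$.

\section{Flights in area-preserving chaotic transport}\label{sec:chaos}

We now turn to trajectories generated by a chaotic map. We check that the method applies, and then show that knowledge of the map cannot be used to improve it.

\subsection{Definitions}

Let $T$ be a $C^2$ area-preserving Anosov diffeomorphism of the two-dimensional torus, such as the cat map. Let $z$ be uniformly distributed and let $F$ be a H\"older function. Between flights the tracer moves by
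\begin{equation}\label{tracer}
x_t=F(T^tz)+\kappa\eta_t ,
\end{equation}
where the $\eta_t$ are independent standard normal variables and $\kappa\ge0$ represents molecular diffusion. Then $m=\int F$ and $\tau^2=\tau_F^2+\kappa^2$, where
\[
\tau_F^2=\sum_{t\in\mathbb Z}\operatorname{Cov}(F,F\circ T^t)
\]
is the Green--Kubo sum. We assume $\tau>0$. A constant $F$ gives Brownian motion with drift.

A Markov partition codes $z$ by a sequence of symbols whose law is a Gibbs measure on a mixing subshift of finite type. The function $F$ is H\"older in these symbols. Everything below holds for any such measure and function. We use the following standard properties~\cite{Bo,Ru}, valid for some $\vartheta<1$.
\begin{enumerate}
\item[(G1)] Consider the law of the symbols in an interval given all the others. It changes by $O(\vartheta^r)$ in total variation when the conditioning is changed only at distance greater than $r$ from the interval.
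\item[(G2)] Under the same conditioning, the law of the symbols at depth greater than $r$ inside the interval is within $O(\vartheta^r)$ of their unconditional law.
\item[(G3)] A centered H\"older function equals $d+v\circ T-v$, where $v$ is bounded, and $d$ is a H\"older function of the present and past symbols whose conditional mean given the past is zero~\cite{Go}. The conditional variance of $d$ is H\"older, and its mean is the Green--Kubo sum.
\end{enumerate}

\subsection{Brownian approximation of the tracer}

The following argument is classical~\cite{PS,HH}. We include it because we need it with error probabilities.

\begin{lemma}\label{lem:A}
Assumption (A) holds, with any $\gamma<1/4$, for~\eqref{tracer} and for independent identically distributed increments with positive variance and finite moments of all orders.
\end{lemma}

\begin{proof}
By (G3), the sums of $F-m$ differ by a bounded amount from a martingale with bounded increments. Embed these increments one after another in a Brownian motion by Skorokhod's construction, conditionally on the past symbols. The durations $\theta_t$ have bounded conditional moments of all orders. Their conditional means $\bar\theta_t$ are the conditional variances of the increments.

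Apply Burkholder's inequality to $\sum(\theta_t-\bar\theta_t)$, and to the martingale that (G3) associates with $\sum(\bar\theta_t-\tau_F^2)$. It shows that $\max_{t\le n}|\theta_1+\dots+\theta_t-\tau_F^2t|$ has $L^q$ norm $O(\sqrt n)$ for every $q$. So this maximum is at most $n^{1/2+\varepsilon}$, except with probability smaller than any power of $n$. The Brownian modulus of continuity then bounds the error by $n^{1/4+\varepsilon}$, with the same kind of exception. The sums of $\kappa\eta_t$ are exactly Brownian. For independent increments the embedding applies directly.
\end{proof}

\subsection{Optimality of the method}

\begin{theorem}\label{th:low}
Assume \eqref{range} and \eqref{tracer} with $\kappa>0$, and let the noise be Gaussian. Consider any test for the presence of one exactly straight flight of duration $L$ and excess velocity $w$. The test may depend on $T,F,\kappa,\sigma,L$ and $w$. If its false alarm probability is $\alpha$, then for some position of the flight its probability of detection is at most
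\[
\alpha+\Pi+o(1),
\]
uniformly in $L$ and $w$. When $D\le2h$, this position can be taken isolated.
\end{theorem}

\begin{proof}
If $D>2h$, then $\Pi\to1$. So let $D\le2h$, which gives $\ell\le8h$ and $\omega^2V(\ell)\le4h$. We subtract the drift $mt$.

Cut the record into $M=\lfloor N/n\rfloor$ cells of $n=\lceil11\lambda h\rceil$ samples. Then $\log M=h-O(\log h)$. Let $P_0$ be the law without a flight. Let $P_j$ be the law with a flight starting $\lceil\lambda h\rceil$ samples after the beginning of cell $j$. We bound the power averaged over $j$. Only $O(h)$ of these $M$ positions are not isolated, so this suffices.

\emph{1. Making the cells independent.} Put $r=\lceil\log^2N\rceil$. Let $\mathcal S$ consist of the symbols within distance $r$ of a cut and of those outside all cells. We modify the model in two ways. First, we replace $F$ by an $O(\vartheta^r)$ approximation depending only on the symbols within distance $r$. Second, given $\mathcal S$, we draw the remaining stretches of symbols independently, each from its law given the two adjacent strips of $\mathcal S$. Since $\kappa>0$, and by (G1), these changes move $P_0$ and every $P_j$ by $O(N\vartheta^r)=o(1)$ in total variation.

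For a cell starting at $t_j$, consider the vector
\[
\mathbf y_j=\bigl((y_{t_j+t}-s_{t_j})_{0<t<n},\ s_{t_j+n}-s_{t_j}\bigr).
\]
The law of $\mathcal S$ is the same under all hypotheses. Given $\mathcal S$, the $\mathbf y_j$ are independent and have positive densities, and $P_j$ differs from $P_0$ only in the law of $\mathbf y_j$. The record can be rebuilt from the $\mathbf y_j$ and from further variables, namely the noise at the cuts and the increments after the last cut. Given $\mathcal S$, these variables are independent of the $\mathbf y_j$ and have the same law under all hypotheses. Hence the conditional likelihood ratio $\Lambda_j$ of $\mathbf y_j$ given $\mathcal S$ is the likelihood ratio of $P_j$ to $P_0$ for all these data together.

\emph{2. Comparing one cell with the reference model.} In the reference model on $J=[0,n/\lambda]$, let $X(0)=0$, and observe $Y$ on $J$ and $X$ at the right endpoint. Call the two laws $P_0^{\rm ref}$ and $P_1^{\rm ref}$. In the original units, this observation determines
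\[
\mathbf y^{\rm ref}=\Bigl(\Bigl(\int_{t-1}^t\tilde s+\sigma\xi_t\Bigr)_{0<t<n},\ \tilde s_n\Bigr).
\]
Here $\tilde s$ has the increments of $\tau_FW+\kappa W'$ outside the flight and slope $w$ inside it, with $W'$ a further Brownian motion that interpolates the sums of the $\eta_t$.

Fix $\mathcal S$. By (G2) and the proof of Lemma~\ref{lem:A}, we can write $s_{t_j+t}-s_{t_j}=\tilde s_t+\rho_t$, with $(W,\rho)$ independent of $(W',\xi)$. Moreover $\max|\rho_t|\le Cn^{1/2-\gamma}$ outside an event of probability $O(N^{-3})$; the $O(r)$ increments near the cuts are included in $\rho$.

We pass from $\mathbf y_j$ to $\mathbf y^{\rm ref}$ by translating Gaussian variables.
\begin{itemize}
\item Given $(W,\rho)$, absorb $\rho_n$ by adding a linear ramp to $W'$ over the first $\lceil\lambda h\rceil$ steps. This translation has Cameron--Martin norm $O(n^{-\gamma})$.
\item Absorb the remaining errors at times $t<n$ in $\xi$. The norm is $O(n^{1-\gamma}/\sigma)$.
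\item Given $(W,W')$, absorb $\tilde s_t-\int_{t-1}^t\tilde s$ in $\xi$. Outside an event of probability $O(N^{-3})$, the norm is $O((\sqrt n\log N+|w|\sqrt L)/\sigma)$.
\end{itemize}
Since $\ell\ge1/\lambda$ and $\omega^2V(\ell)\le4h$, we have $w^2L/\sigma^2=\omega^2\ell/\lambda^2\le Ch^2/\lambda$. So all three norms are at most $N^{-c}$. The density of such a translation is $1+o(1)$, outside an event of probability smaller than any power of $N$ under either law. It follows that, uniformly in $\mathcal S$ and in the set $A$,
\begin{equation}\label{comp}
\begin{aligned}
P_j(\mathbf y_j\in A\mid\mathcal S)&\le P_1^{\rm ref}(\mathbf y^{\rm ref}\in A)+o(1),\\
P_0^{\rm ref}(\mathbf y^{\rm ref}\in A)&\le2P_0(\mathbf y_j\in A\mid\mathcal S)+N^{-2}.
\end{aligned}
\end{equation}

\emph{3. The reference likelihood ratio.} The reference observation is equivalent to the family
\[
Z(f)=\int_Jf\,dX-\int_Jf'\,dB=f(n/\lambda)X(n/\lambda)-\int_Jf'\,dY,\qquad f\in H^1(J).
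\]
Its law is given by~\eqref{Z}, with the norm taken on $J$. We diagonalize the form $\int_{I_*}f^2$ with respect to this norm.

An eigenfunction with eigenvalue $\mu>0$ solves $f-f''=\mu^{-1}\mathbf 1_{I_*}f$, with $f'=0$ at the ends of $J$. It is a hyperbolic cosine on each side of $I_*$. On $I_*$ it is a sinusoid of frequency $p$, where $\mu=1/(1+p^2)$. Matching at the ends of $I_*$ gives
\[
p_i\ell=i\pi+\arctan(\beta_1/p_i)+\arctan(\beta_2/p_i),\qquad i=0,1,\dots,
\]
where $\beta_1,\beta_2\in[\frac12,1]$ are the hyperbolic tangents of the lengths of the two margins. So the $\mu_i$ with $i\ge1$ satisfy the hypothesis of Lemma~\ref{lem:sum}(a). Also $p_0\ge\min(1/2,\pi/(2\ell))$, whence $-\log(1-\mu_0)=O(\log h)$.

Let $f_i$ be the normalized eigenfunctions and $m_i=\omega\int_{I_*}f_i$. Under $P_1^{\rm ref}$ we have $Z(f_i)=m_i+\sqrt{1-\mu_i}\,\chi_i$. The orthogonal complement of the $f_i$ has the same law under both hypotheses. Therefore
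\[
\log\Lambda^{\rm ref}=\frac12\sum m_i^2-\frac12\sum\bigl[\log(1-\mu_i)+\mu_i\bigr]+\sum\Bigl[m_i\sqrt{1-\mu_i}\,\chi_i-\frac{\mu_i}2(\chi_i^2-1)\Bigr].
\]
Both margins have length at least $h$. By the method of images, the reproducing kernel of $H^1(J)$ equals $k(t-t')(1+O(e^{-2h}))$ on $I_*\times I_*$. With~\eqref{VU} this gives
\[
\sum m_i^2=\omega^2V(\ell)+o(1),\qquad \sum m_i^2(1-\mu_i)=\omega^2U(\ell)+o(1).
\]
Thus $\log\Lambda^{\rm ref}=D+R+O(\log h)$, with $R$ of the form~\eqref{R} and of variance $\Delta^2+O(1)$. Use Chebyshev's inequality if $D\le h/2$, and \eqref{Delta} with Lemma~\ref{lem:sum}(b) otherwise. In both cases
\begin{equation}\label{refpower}
P_1^{\rm ref}\bigl(\Lambda^{\rm ref}>M/h^2\bigr)=\Pi+o(1).
\end{equation}

\emph{4. Averaging over the position.} Given $\mathcal S$, let $A$ be the set of values of $\mathbf y_j$ for which $\Lambda_j>M/h$. By Markov's inequality its conditional $P_0$-probability is at most $h/M$. By~\eqref{comp}, $P_0^{\rm ref}(A)\le3h/M$. Splitting $A$ according to the event in~\eqref{refpower} gives
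\[
P_1^{\rm ref}(A)\le\Pi+o(1)+\frac M{h^2}\cdot\frac{3h}M .
\]
Using~\eqref{comp} again, we get $P_j(\Lambda_j>M/h)\le\Pi+o(1)$.

Let $\bar\Lambda=M^{-1}\sum_j\Lambda_j\mathbf 1\{\Lambda_j\le M/h\}$. Under $P_0$ and given $\mathcal S$, the terms are independent. So $\bar\Lambda$ has conditional mean at most $1$ and conditional variance at most $1/h$. If $\mathcal T$ is the event that the test declares a flight, then
\[
\frac1M\sum_jP_j(\mathcal T)\le\Pi+o(1)+\E_0\bigl[\mathbf 1_{\mathcal T}\bar\Lambda\bigr]\le\Pi+o(1)+\alpha+h^{-1/2}.\qedhere
\]
\end{proof}

The theorem also holds for purely deterministic motion, $\kappa=0$, when $\sigma\ge N^{3/4+\delta}$. In that case Lemma~\ref{lem:A} couples the whole trajectory with a Brownian one, with error $O(N^{1/4+\delta/2})$. This error is absorbed by a translation of $\xi$ of norm $O(N^{-\delta/2})$. Each hypothesis is then within $o(1)$ in total variation of its Brownian counterpart, to which the theorem applies.

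\subsection{The shortest detectable flight}

Together, the two theorems identify $\Pi$ as the best worst-case probability of detection among tests whose false alarm probability tends to zero. The boundary $D=h$ has three simple limits.
\begin{enumerate}
\item A flight at the mean velocity ($w=0$) is visible only through its smoothness. The critical duration is $4(\sigma/\tau)h$, and the optimal probability of detection is
\[
\Phi\Bigl(\frac{L/\lambda-4h}{\sqrt{8h}}\Bigr)+o(1).
\]
\item For $L\gg\lambda$, smoothness and displacement both contribute in proportion to $L$. The critical duration is
\[
L\sim\frac{h}{\tau/(4\sigma)+w^2/(2\tau^2)}.
\]
\item For $L\ll\lambda$, the flight is seen as a jump. The critical displacement is $|w|L\sim2\sqrt{\sigma\tau h}$.
\end{enumerate}

\section{Conclusions}

Strong noise hides every feature of a diffusive chaotic motion except its mean velocity and diffusion constant. Flight detection then has an explicit limit, given by~\eqref{Pi}. One exponential filter and a set of trigonometric projections reach this limit in linear time, without knowledge of the position, duration or velocity of the flights.

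The results have limits of their own. They are asymptotic, with slowly decaying remainders, and we report no numerical comparison with~\cite{BLR} on a finite record. Assumption (A) excludes fractional Brownian motion with exponent other than $1/2$. We have not verified it for the chaotic sea of the three-vortex flow studied in~\cite{BLR}. Flights closer to each other than $\lambda h^2$ samples need not be separated. Finally, for $\kappa=0$ the performance of the method is proved in the whole range~\eqref{range}, but its optimality is proved only for $\sigma\ge N^{3/4+\delta}$.

\end{document}
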